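\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}
\usepackage{algorithm,algorithmic}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}

\begin{document}

\title{Strong Coordination with Polar Codes\\
via Conditioning on the Recycled Randomness}
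\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chou, Bloch, and Kliewer that an explicit polar coding scheme of complexity $O(kN\log N)$ achieves the strong coordination capacity region of a two-node network. Their scheme reuses one vector of common randomness in $k$ blocks of length $N$, and most of their analysis deals with the resulting dependence between blocks. We condition on the reused vector, which makes the blocks exactly independent. What remains concerns a single block and follows from two chain-rule computations and Pinsker's inequality. The proof also shows that (i)~the alphabets need not have prime cardinality, (ii)~one transmission of the original scheme can be dropped, and (iii)~the approximation error has a bound that does not depend on the target distribution. The companion theorems on channel resolvability and empirical coordination follow as special cases.
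\end{abstract}

\section{Introduction}

How much communication and common randomness two nodes need in order to act according to a prescribed joint distribution was determined in~\cite{Cuff10,Cuff13}. The answer depends on the criterion. Strong coordination asks that the law of the whole sequence of actions be close to the i.i.d.\ target, whereas empirical coordination asks only that the histogram of the actions be close to the target. In both cases the original achievability proofs use random codebooks.

Polar codes~\cite{Arikan09,Arikan10} were first used in place of random codebooks for special target distributions~\cite{Blasco12,Bloch12}. Chou, Bloch, and Kliewer then obtained the whole strong coordination region, for any target in which the alphabet of the second node has prime cardinality~\cite[Theorem~7]{CBK}. Their scheme recycles part of the common randomness over many blocks. Their proof shows that each block is close to the target, uses the continuity of entropy to bound the mutual information between consecutive blocks, extends this bound to all blocks, and combines the estimates with a reverse Pinsker inequality. It involves twelve lemmas \cite[Lemmas 2--5, 9--13, 15--17]{CBK}. The same recycling construction was later adapted to noisy links~\cite{Obead17,Cervia18}, and a hashing version was developed for multiple access channel resolvability~\cite{Sultana21}. Polar codes have also been used to simulate channels when common randomness is not limited~\cite{Sriramu24}.

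In this paper, we prove the theorem of~\cite{CBK} without estimating any dependence between blocks. Given the recycled vector, the blocks are independent and identically distributed, so it suffices to know the law of one block given that vector. Our contributions are the following.
\begin{itemize}
\item We derive \cite[Theorem~7]{CBK} from two short lemmas about a single block. Neither the continuity of entropy nor a reverse Pinsker inequality is needed. We rely on the same polarization theorem as~\cite{CBK}, and we use it only to compute rates.
\item We bound the variational distance by $4k\sqrt{N\delta_N}$, where $\delta_N=2^{-N^\beta}$ and $\beta<1/2$. Unlike \cite[Lemma~10]{CBK}, the bound does not involve the smallest probability of the distribution being simulated. Alphabets can therefore be padded with letters of probability zero, which removes the primality assumption left open in~\cite[Section~VII]{CBK}.
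\item We show that the first node need not forward the randomness of its low-entropy draws. A single likelihood bound accounts for the encoder, for the agreement of the two nodes, and for the simulation of the output channel.
\end{itemize}

\begin{rem}
The coding scheme is that of~\cite{CBK}, and the ideas we combine have earlier sources. Conditioning on auxiliary shared randomness is a step of the random binning method of~\cite{Yassaee14}. Reusing a seed at the price of a factor $k$ is the hybrid argument used for wiretap codes in~\cite{Bellare12}. Closest to our proof is \cite[Section~III]{ChouBloch16}, which mentions this hybrid argument in a random binning sketch for secrecy. That section also records that very high entropy symbols are almost uniform and independent of the side information, and that low entropy symbols can be recovered by sampling. Lemma~\ref{lem:block} below extends the chain-rule computation of \cite[Lemma~9]{CBK}, which has precursors in~\cite{Korada10,Honda13}. What we add is the arrangement of these ideas into a complete proof for coordination.
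\end{rem}

Section~\ref{sec:not} fixes notation, and Section~\ref{sec:rev} recalls the coordination problem and source polarization. Section~\ref{sec:strong} contains the whole proof of the main theorem. Sections~\ref{sec:res} and~\ref{sec:emp} specialize it to channel resolvability and empirical coordination, and Section~\ref{sec:end} concludes.

\section{Notation}\label{sec:not}

All alphabets are finite and logarithms are in base $2$. Let $N\triangleq 2^n$ and $\llbracket 1,N\rrbracket\triangleq\{1,\dots,N\}$. Fix $\beta\in(0,1/2)$ and set $\delta_N\triangleq 2^{-N^\beta}\leq 1/2$. An alphabet of prime cardinality is identified with the field of that size, over which $G_n\triangleq\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes n}$ is invertible. Bold letters denote vectors of length $N$. For $\bU=(U^1,\dots,U^N)$, we write $U^{<j}$ for its first $j-1$ components and $\bU[\mathcal{A}]$ for those indexed by $\mathcal{A}$. Subscripts number the blocks.

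We write $\VV(P,Q)\triangleq\sum_z|P(z)-Q(z)|$ for the variational distance and $\DD(P\Vert Q)$ for the Kullback-Leibler divergence. Both are convex, and neither increases when the same map is applied to $P$ and $Q$. We also use~\cite{Cover06} Pinsker's inequality
\begin{equation}\label{eq:pinsker}
\VV(P,Q)\leq\sqrt{2\ln 2\,\DD(P\Vert Q)}
\end{equation}
and the bound
\begin{equation}\label{eq:hybrid}
\VV(P^{\otimes k},Q^{\otimes k})\leq k\,\VV(P,Q),
\end{equation}
which is obtained by changing one factor at a time.

\section{Review of Coordination and Polarization}\label{sec:rev}

\subsection{Coordination}

Fix a target distribution $q_{XY}$ on $\cX\times\cY$.

\begin{defn}
In a coordination code of length $L$ and rates $(R,R_0)$, Node~1 observes $X^{1:L}\sim q_X^{\otimes L}$, and both nodes observe an independent uniform variable that takes at most $2^{LR_0}$ values. Node~1 sends a message that takes at most $2^{LR}$ values, and Node~2 outputs $\widetilde Y^{1:L}$. As in \cite{Cuff13} and in the algorithms of \cite{CBK}, each node may also use private randomness.
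\end{defn}

\begin{defn}
A sequence of codes with rates $(R,R_0)$ and $L\to\infty$ achieves strong coordination if the variational distance between the law of $(X^{1:L},\widetilde Y^{1:L})$ and $q_{XY}^{\otimes L}$ tends to zero. It achieves empirical coordination if the joint histogram of $(X^{1:L},\widetilde Y^{1:L})$ tends to $q_{XY}$ in probability. Each capacity region is the closure of the corresponding set of rate pairs.
\end{defn}

The next theorem only identifies the regions to be achieved. Its achievability part is not used.

\begin{thm}[\cite{Cuff10,Cuff13}]\label{th:region}
The strong coordination capacity region is the set of nonnegative pairs $(R,R_0)$ such that
\begin{equation}\label{eq:region}
R\geq I(X;V),\qquad R+R_0\geq I(XY;V)
\end{equation}
for some $V$ with $X\to V\to Y$ and $|\cV|\leq|\cX||\cY|+1$. The empirical coordination capacity region is given by $R\geq I(X;Y)$ and $R_0\geq0$.
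\end{thm}

\subsection{Source Polarization}

Let $(\mathbf{A},\mathbf{S})$ consist of $N$ independent copies of a pair $(A,S)$, where the alphabet of $A$ has prime cardinality $m$. With $\mathbf{B}\triangleq\mathbf{A}G_n$, define the subsets of $\llbracket 1,N\rrbracket$
\begin{align*}
\cH_{A|S}&\triangleq\{j: H(B^j|B^{<j}\mathbf{S})>\delta_N\},\\
\cV_{A|S}&\triangleq\{j: H(B^j|B^{<j}\mathbf{S})>\log m-\delta_N\}.
\end{align*}
We omit $S$ when it is constant.

\begin{thm}[{\cite[Lemmas 6, 7]{ChouBloch16}}]\label{th:polar}
For any distribution of $(A,S)$,
\[
\lim_{N\to\infty}\frac{|\cH_{A|S}|\log m}{N}
=\lim_{N\to\infty}\frac{|\cV_{A|S}|\log m}{N}=H(A|S).
\]
\end{thm}

One pass of successive cancellation computes the laws of $B^j$ given $(B^{<j},\mathbf{S})$, for $j=1,\dots,N$ in turn, in $O(N\log N)$ operations. Multiplication by $G_n$ or $G_n^{-1}$ has the same cost~\cite{Arikan09,Arikan10,Sasoglu09}. Complexity is understood as in~\cite{CBK}: the index sets are computed beforehand, and an arithmetic operation or the draw of one letter has unit cost.

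\section{Polar Coding for Strong Coordination}\label{sec:strong}

In each block, the nodes build a common vector $\bV$ that is suitably correlated with $\bX$, and Node~2 simulates the channel from $V$ to $Y$. They do so one symbol at a time, after the transform $G_n$. Symbols that are almost uniform given $\bX$ come from the common randomness, and those that remain almost uniform given $(\bX,\bY)$ take the same values in every block. We describe the scheme in Section~\ref{sec:scheme} and analyze it in Section~\ref{sec:analysis}.

\subsection{Coding Scheme}\label{sec:scheme}

Fix $q_{XVY}$ with $X\to V\to Y$. If necessary, add letters of probability zero to $\cV$ and $\cY$ so that both have prime cardinality. Should Node~2 produce an added letter of $\cY$, it outputs a fixed original letter instead. This map preserves the target and cannot increase the variational distance, so we ignore it in the analysis.

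Let $(\bX,\bV,\bY)\sim q_{XVY}^{\otimes N}$, $\bU\triangleq\bV G_n$, and $\bT\triangleq\bY G_n$. All distributions derived from these variables are denoted by $q$. A conditional distribution given an event of probability zero is taken to be uniform. Because conditioning reduces entropy and $\delta_N\leq1/2$, we have $\cV_{V|XY}\subseteq\cV_{V|X}\subseteq\cH_V$. Hence the sets
\begin{align*}
\cF_1&\triangleq\cH_V^c, & \cF_2&\triangleq\cV_{V|XY},\\
\cF_3&\triangleq\cV_{V|X}\setminus\cV_{V|XY}, & \cF_4&\triangleq\cH_V\setminus\cV_{V|X}
\end{align*}
partition $\llbracket1,N\rrbracket$. The common randomness consists of independent uniform vectors $\bar C\in\cV^{|\cF_2|}$ and $C_1,\dots,C_k\in\cV^{|\cF_3|}$. For each block $i\in\llbracket1,k\rrbracket$, the nodes run Algorithms~\ref{alg:enc} and~\ref{alg:dec}. Every draw uses fresh private randomness.

\begin{algorithm}[t]
\caption{Node 1 in Block $i$}\label{alg:enc}
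\begin{algorithmic}[1]
\REQUIRE $\bX_i$, $\bar C$, $C_i$.
\STATE $\widetilde\bU_i[\cF_2]\leftarrow\bar C$ and $\widetilde\bU_i[\cF_3]\leftarrow C_i$
\STATE For $j\in\cF_1\cup\cF_4$ in increasing order, draw $\widetilde U_i^j$ from
\[
\begin{cases}
q_{U^j|U^{<j}}(\cdot\,|\widetilde U_i^{<j}) &\text{if } j\in\cF_1,\\
q_{U^j|U^{<j}\bX}(\cdot\,|\widetilde U_i^{<j}\bX_i) &\text{if } j\in\cF_4
\end{cases}
\]
\STATE Send $M_i\triangleq\widetilde\bU_i[\cF_4]$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Node 2 in Block $i$}\label{alg:dec}
\begin{algorithmic}[1]
\REQUIRE $M_i$, $\bar C$, $C_i$.
\STATE $\widehat\bU_i[\cF_2]\leftarrow\bar C$, $\widehat\bU_i[\cF_3]\leftarrow C_i$, and $\widehat\bU_i[\cF_4]\leftarrow M_i$
\STATE For $j\in\cF_1$ in increasing order, draw $\widehat U_i^j$ from $q_{U^j|U^{<j}}(\cdot\,|\widehat U_i^{<j})$
\STATE $\widehat\bV_i\leftarrow\widehat\bU_iG_n^{-1}$
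\STATE For $j=1,\dots,N$, draw $\widetilde T_i^j$ uniformly if $j\in\cV_{Y|V}$, and from $q_{T^j|T^{<j}\bV}(\cdot\,|\widetilde T_i^{<j}\widehat\bV_i)$ otherwise
\STATE Output $\widetilde\bY_i\triangleq\widetilde\bT_iG_n^{-1}$
\end{algorithmic}
\end{algorithm}

These are \cite[Algorithms 4, 5]{CBK} with one step removed. There, Node~1 also sends the randomness $C_i'$ of its draws on $\cF_1$, and Node~2 uses it in Line~2, so that $\widehat\bU_i=\widetilde\bU_i$ always holds. We call this the \emph{original variant}. The analysis below applies to both variants.

\subsection{Scheme Analysis}\label{sec:analysis}

We first compare one block with an ideal block in which the two nodes agree.

\begin{lem}\label{lem:block}
Let $\widetilde p$ be the law of $(\bX_1,\widetilde\bU_1,\widehat\bU_1,\widetilde\bY_1)$, and let $r$ be the law of $(\bX,\bU,\bU,\bY)$. Then
\[
\DD(r\Vert\widetilde p)\leq 3N\delta_N.
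\]
\end{lem}

\begin{proof}
Fix $(\bx,\bu,\by)$ with $q(\bx,\bu,\by)>0$, and let $\bv\triangleq\bu G_n^{-1}$ and $\mathbf{t}\triangleq\by G_n$. Since $X\to V\to Y$,
\[
r(\bx,\bu,\bu,\by)=q(\bx)\prod_{j=1}^N q(u^j|u^{<j}\bx)\prod_{j=1}^N q(t^j|t^{<j}\bv).
\]
Multiplying the probabilities of the steps of the two algorithms gives
\begin{align*}
&\widetilde p(\bx,\bu,\bu,\by)\\
&\geq q(\bx)\prod_{j\in\cV_{V|X}}\frac1{|\cV|}\prod_{j\in\cF_4}q(u^j|u^{<j}\bx)\prod_{j\in\cF_1}q(u^j|u^{<j})^2\\
&\qquad\times\prod_{j\in\cV_{Y|V}}\frac1{|\cY|}\prod_{j\notin\cV_{Y|V}}q(t^j|t^{<j}\bv).
\end{align*}
The square appears because each node must draw $u^j$ for $j\in\cF_1$. In the original variant the exponent is $1$, and the inequality still holds. We take the logarithm of the ratio of the two expressions and average under $r$ to obtain
\begin{align*}
\DD(r\Vert\widetilde p)
&\leq\sum_{j\in\cV_{V|X}}\big(\log|\cV|-H(U^j|U^{<j}\bX)\big)\\
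&\quad+\sum_{j\in\cF_1}\big(2H(U^j|U^{<j})-H(U^j|U^{<j}\bX)\big)\\
&\quad+\sum_{j\in\cV_{Y|V}}\big(\log|\cY|-H(T^j|T^{<j}\bV)\big)\\
&\stackrel{(a)}{\leq}\big(|\cV_{V|X}|+2|\cF_1|+|\cV_{Y|V}|\big)\delta_N\\
&\stackrel{(b)}{\leq}3N\delta_N,
\end{align*}
where $(a)$ follows from the definitions of the three sets, and $(b)$ follows because $\cV_{V|X}$ and $\cF_1$ are disjoint.
\end{proof}

We next show that the block stays close to the target once the recycled vector is fixed. Let $\pi$ be the uniform distribution of $\bar C$, and let $W_c$ be the law of $(\bX_1,\widetilde\bY_1)$ given $\bar C=c$.

\begin{lem}\label{lem:seed}
We have
\[
\sum_c\pi(c)\,\VV(W_c,q_{\bX\bY})\leq4\sqrt{N\delta_N}.
\]
\end{lem}

\begin{proof}
Let $\pi W$ be the law of $(\bar C,\bX_1,\widetilde\bY_1)$, and let $s$ be the law of $(\bU[\cF_2],\bX,\bY)$. Since $\bar C=\widetilde\bU_1[\cF_2]$, these are the images of $\widetilde p$ and $r$ under the same map, so Lemma~\ref{lem:block} gives
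\begin{equation}\label{eq:first}
\DD(s\Vert\pi W)\leq3N\delta_N.
\end{equation}
On the other hand,
\begin{align}
\DD(s\Vert\pi\otimes q_{\bX\bY})
&=|\cF_2|\log|\cV|-H(\bU[\cF_2]\,|\,\bX\bY)\nonumber\\
&\stackrel{(a)}{\leq}\sum_{j\in\cF_2}\big(\log|\cV|-H(U^j|U^{<j}\bX\bY)\big)\nonumber\\
&\stackrel{(b)}{\leq}N\delta_N,\label{eq:second}
\end{align}
where $(a)$ uses the chain rule and the fact that conditioning reduces entropy, and $(b)$ uses $\cF_2=\cV_{V|XY}$. The sum in the lemma equals $\VV(\pi W,\pi\otimes q_{\bX\bY})$. By the triangle inequality through $s$ and by \eqref{eq:pinsker}, \eqref{eq:first}, and \eqref{eq:second}, it is at most $(\sqrt3+1)\sqrt{2\ln2}\sqrt{N\delta_N}\leq4\sqrt{N\delta_N}$.
\end{proof}

The main theorem now follows.

\begin{thm}\label{th:main}
Let $q_{XY}$ be any distribution on finite alphabets. For all $N=2^n$ and $k\geq1$, the actions produced by Algorithms~\ref{alg:enc} and~\ref{alg:dec} have a law $\widetilde p_{1:k}$ that satisfies
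\begin{equation}\label{eq:main}
\VV\big(\widetilde p_{1:k},\,q_{XY}^{\otimes kN}\big)\leq4k\sqrt{N\delta_N}.
\end{equation}
The scheme is explicit, has complexity $O(kN\log N)$, and achieves the strong coordination capacity region.
\end{thm}

\begin{proof}
The blocks share nothing but $\bar C$. Given $\bar C=c$, they are therefore independent with common law $W_c$, that is,
\begin{equation}\label{eq:mixture}
\widetilde p_{1:k}=\sum_c\pi(c)\,W_c^{\otimes k}.
\end{equation}
By convexity and \eqref{eq:hybrid},
\[
\VV\big(\widetilde p_{1:k},q_{\bX\bY}^{\otimes k}\big)\leq k\sum_c\pi(c)\,\VV(W_c,q_{\bX\bY}),
\]
and Lemma~\ref{lem:seed} yields \eqref{eq:main}.

Now take $k=N\to\infty$, so that the right-hand side of \eqref{eq:main} vanishes. By Theorem~\ref{th:polar}, the rates of communication and of common randomness satisfy
\begin{align*}
\frac{|\cF_4|}{N}\log|\cV|&\to H(V)-H(V|X)=I(X;V),\\
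\frac{|\cF_2|+k|\cF_3|}{kN}\log|\cV|&\to H(V|X)-H(V|XY)\\
&\qquad=I(V;Y|X).
\end{align*}
This achieves every pair in \eqref{eq:region} with $R_0\geq I(V;Y|X)$. If $R_0<I(V;Y|X)$, Node~1 generates a fraction $1-R_0/I(V;Y|X)$ of the symbols of each $C_i$ privately and appends them to $M_i$. The law of the actions is unchanged, and the rates tend to $(I(XY;V)-R_0,\,R_0)$. Since $I(XY;V)-R_0\leq R$, the remaining pairs in \eqref{eq:region} are achieved as well.

Finally, the index sets and the sampling rules are determined by $q_{XVY}$, $\beta$, and $N$. Each block takes four successive cancellation passes and two multiplications by $G_n^{-1}$, for a total of $O(kN\log N)$ operations.
\end{proof}

\begin{rem}\label{rem:draws}
The original variant satisfies \eqref{eq:main} by the same proof. Its extra transmission $C_i'$ is measured in~\cite{CBK} by the entropy of the draws on $\cF_1$, and this entropy vanishes. Indeed, let $\mathcal{A}$ be any set of positions at which Node~1 draws from $q_{U^j|U^{<j}}$. The function $\bu\mapsto\sum_{j\in\mathcal{A}}H(U^j|U^{<j}=u^{<j})$ takes values in $[0,N\log|\cV|]$. By Lemma~\ref{lem:block} and \eqref{eq:pinsker}, the laws of $\widetilde\bU_i$ and $\bU$ are at distance at most $3\sqrt{N\delta_N}$. Comparing the two expectations of this function gives, as $N\to\infty$,
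\begin{equation}\label{eq:draws}
\sum_{j\in\mathcal{A}}H(\widetilde U_i^j|\widetilde U_i^{<j})\leq\sum_{j\in\mathcal{A}}H(U^j|U^{<j})+o(1).
\end{equation}
For $\mathcal{A}=\cF_1$, the right-hand side is at most $N\delta_N+o(1)$. Theorem~\ref{th:main} thus holds for the original variant too, which is the statement of \cite[Theorem~7]{CBK}.
\end{rem}

\section{Polar Coding for Channel Resolvability}\label{sec:res}

Channel resolvability~\cite{Han93} asks for an input that uses little randomness and makes the output of a memoryless channel $q_{Y|V}$ look i.i.d.\ with law $q_Y$, the output law for a given input law $q_V$. We obtain such an input by taking $X$ constant, running Algorithm~\ref{alg:enc}, and transmitting $\widetilde\bU_iG_n^{-1}$. Before transmission, any letter $v$ with $q_V(v)=0$ is replaced by a fixed letter of positive probability. Apart from this precaution, the encoder is \cite[Algorithm~1]{CBK}. The following corollary recovers \cite[Theorem~5]{CBK}, with randomness counted as it is there and with a smaller error bound.

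\begin{cor}\label{cor:res}
For any $q_{Y|V}$ and $q_V$, the law $\widetilde p_{1:k}$ of the channel outputs satisfies
\[
\DD\big(\widetilde p_{1:k}\Vert q_Y^{\otimes kN}\big)=O\big(kN^{3/2}\delta_N^{1/2}\big).
\]
The rate of the uniform symbols tends to $I(V;Y)+H(V|Y)/k$ as $N\to\infty$, and the other draws have entropy $o(N)$ per block.
\end{cor}

\begin{proof}
Set $\widehat\bU_i\triangleq\widetilde\bU_i$. The true channel now takes the place of Line~4 of Algorithm~\ref{alg:dec}, which only deletes the last sum in the proof of Lemma~\ref{lem:block}. Hence Lemma~\ref{lem:seed} and \eqref{eq:mixture} still hold.

Let $\mu$ be the least positive value of $q_Y$. Every $W_c$ is supported where $q_{\bY}\geq\mu^N$. For $\mu^N\leq b<a\leq1$,
\[
a\log\frac ab=(a-b)\log\frac ab+b\log\frac ab\leq(a-b)\log\frac{e}{\mu^N}.
\]
Terms with $a\leq b$ contribute nothing positive to a divergence, so $\DD(W_c\Vert q_{\bY})\leq\frac12\log(e/\mu^N)\,\VV(W_c,q_{\bY})$. By \eqref{eq:mixture}, convexity, and Lemma~\ref{lem:seed},
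\begin{align*}
\DD\big(\widetilde p_{1:k}\Vert q_{\bY}^{\otimes k}\big)
&\leq k\sum_c\pi(c)\,\DD(W_c\Vert q_{\bY})\\
&\leq2k\sqrt{N\delta_N}\,\log(e/\mu^N).
\end{align*}
The uniform symbols have rate $(|\cF_2|/k+|\cF_3|)\log|\cV|/N$, whose limit is given by Theorem~\ref{th:polar}. The same theorem shows that $\cF_4=\cH_V\setminus\cV_V$ has size $o(N)$, so the last claim follows from \eqref{eq:draws} with $\mathcal{A}=\cF_1\cup\cF_4$.
\end{proof}

\section{Polar Coding for Empirical Coordination}\label{sec:emp}

For empirical coordination, we apply the scheme to the triple $(X,Y,\text{constant})$ in place of $(X,V,Y)$, and Node~2 outputs $\widehat\bV_i$. Then $\cF_3$ is empty, so all the common randomness is recycled. The original variant of this scheme is \cite[Algorithms 2, 3]{CBK}, and we recover \cite[Theorem~6]{CBK}.

\begin{cor}
For any $q_{XY}$, this scheme achieves the empirical coordination capacity region.
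\end{cor}

\begin{proof}
Let $\tau_i$ be the joint histogram of Block~$i$. For an i.i.d.\ block, the expected distance between the histogram and $q_{XY}$ is at most $\sum_{x,y}\sqrt{q_{XY}(x,y)/N}\leq\sqrt{|\cX||\cY|/N}$. By Lemma~\ref{lem:block} and \eqref{eq:pinsker}, the law of each actual block is within $3\sqrt{N\delta_N}$ of the i.i.d.\ law. Since $\VV$ is convex and takes values in $[0,2]$,
\[
\mathbb{E}\,\VV\Big(\frac1k\sum_{i=1}^k\tau_i,\;q_{XY}\Big)\leq\sqrt{\frac{|\cX||\cY|}{N}}+3\sqrt{N\delta_N}.
\]
Markov's inequality gives convergence in probability. For $k=N\to\infty$, the rates tend to $(I(X;Y),0)$ as in the proof of Theorem~\ref{th:main}.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The three coding theorems of~\cite{CBK} all come from one likelihood bound for one block. Recycling requires no separate analysis, because the law of the $k$ blocks is the mixture of product laws \eqref{eq:mixture}. The proof of \eqref{eq:main} uses only that $G_n$ is invertible; the structure of the polar transform matters for the rates and for the complexity.

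The argument does rely on the blocks sharing a single vector, so it does not apply directly to chaining constructions in which one block feeds the next. Also, Lemma~\ref{lem:seed} shows that most fixed values of $\bar C$ give a good code without any recycling, but it does not exhibit such a value.

\end{document}
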